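\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\mpl{M_{\rm Pl}}
\def\d{\mathrm{d}}
\def\p{\partial}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\tE{\tilde E}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\stu{St\"uckelberg }

\begin{document}

\title{Closed Form and Electric--Magnetic Duality of the Decoupling Limit of Ghost-free Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the helicity-1 interactions of the decoupling limit of four-dimensional ghost-free massive gravity in closed form. For all mass parameters, the infinite series of vector--scalar vertices is the sum of three Maxwell Lagrangians, defined on the dynamical metric $g$, the reference metric $f$ and a third metric $q=e_3\,g+e_1 f$, where $e_n$ are the symmetric polynomials of $\sqrt{g^{-1}f}$. When only the quadratic mass term is present, only $q$ survives. We show that the decoupling limit of this model, and of no other, is free of birefringence, has an exact electric--magnetic duality, and conserves vector helicity in all tree amplitudes. Its two-vector sector is that of a photon minimally coupled to the special Galileon. The third metric persists at finite graviton mass. On every principal-branch vacuum solution of the full quadratic model, the characteristics consist of the null cone of $g$, the null cone of $q$ and an explicit quartic.
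\end{abstract}

\section{Introduction}

A mass for the graviton is one of the simplest ways to change gravity at cosmological distances. The free theory is due to Fierz and Pauli \cite{FP}. Its nonlinear extensions can screen the additional polarizations \cite{Vainshtein}, but generically contain a ghost \cite{BD}. The ghost is absent in the dRGT theory \cite{dRG,dRGT,HR},
\begin{equation}
S=\mpl^2\int\d^4x\sqrt{-g}\left(\frac R2-m^2U(X)\right),\qquad U(X)=\sum_{n=0}^3\beta_ne_n(X),\qquad X=\sqrt{g^{-1}f}\,,
\label{action}
\end{equation}
where $f$ is flat and $e_n$ are the elementary symmetric polynomials. Much of what is known about this theory comes from its decoupling limit, in which $m\to0$ and $\mpl\to\infty$ with $\Lambda_3^3=m^2\mpl$ fixed.

The helicity-1 part of this limit was first studied order by order and on special backgrounds \cite{dRG1,KNT}. Ondo and Tolley \cite{OT} obtained it to all orders (see also \cite{GHPS}), and the analysis has since been extended to bigravity \cite{FT} and to (anti-)de Sitter space \cite{dRHJ}. Their action contains a Lorentz \stu field, expressed as a Schwinger integral or a double power series. This field obeys a Sylvester equation. Bernard, Deffayet and von Strauss solved an equation of the same type in terms of the matrix $e_3+e_1X^2$ when linearizing the square root \cite{BDvS}. We will find that this matrix is a spacetime metric, and that it organizes the whole helicity-1 sector.

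Several questions depend on understanding this sector. Ko\.zuszek and Wiseman found birefringence in the minimal model \cite{KW}. Recently de Rham, Ko\.zuszek, Tolley and Wiseman proved that for $\beta_3=0$ the helicity-2 modes travel on the light cone of $g$ on every background, and left the helicity-1 and helicity-0 characteristics as an open problem \cite{dRKTW}. Separately, the scalar sector of the $\beta_3=0$ models is known to map to the special Galileon \cite{HJ,GKP}. Elvang et al.\ asked whether a special Galileon coupled to a vector can be understood from massive gravity \cite{EHJP}. Such a theory was later constructed directly from its symmetries \cite{BHJJR}.

Section 2 recalls the decoupling limit in the form we need. In section 3 we resum the helicity-1 interactions into three Maxwell terms, for arbitrary $\beta_n$. In section 4 we show that $\beta_1=\beta_3=0$ is the unique choice without birefringence and the unique choice with electric--magnetic duality, and we relate it to the theory of \cite{BHJJR}. In section 5 we leave the decoupling limit and determine all the characteristics of this model on an arbitrary vacuum solution.

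\section{\stu Expansion of the Mass Term}

The results of this section are known \cite{dRG,OT}. We rederive them briefly to fix conventions and normalizations.

\subsection{Scaling and conventions}

The signature is $(-+++)$. We require a Minkowski vacuum with graviton mass $m$,
\begin{equation}
\beta_0+3\beta_1+3\beta_2+\beta_3=0\,,\qquad\beta_1+2\beta_2+\beta_3=1\,,
\end{equation}
so our $\beta_n$ are half those of \cite{OT}. The \emph{quadratic model} is $\beta_1=\beta_3=0$, $\beta_2=\frac12$. We write $f_{\mu\nu}=\p_\mu\phi^a\p_\nu\phi_a$ and
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\frac{h_{\mu\nu}}{\mpl}\,,\qquad\phi^a=x^a+\epsilon A^a+\frac{\p^a\pi}{\Lambda_3^3}\,,\qquad\epsilon=\frac1{m\mpl}\,.
\end{equation}
In the limit, $g=\eta$ and $X=1+\Pi$ with $\Pi=\p\p\pi/\Lambda_3^3$. We set $F=\d A$, and $e_n$ without an argument means $e_n(X)$.

We work on the principal branch, where all eigenvalues $\la_a$ of $X$ have positive real part. There $e_1$, $e_4$ and $e_3=e_4\,{\rm tr}X^{-1}$ are positive.

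A symmetric tensor in Lorentzian signature need not be diagonalizable. However, the matrices $X$ that are diagonal in an orthonormal frame, with distinct positive eigenvalues, form a nonempty open set. An identity that is rational in $X$ and holds on this set therefore holds wherever its terms are defined. We use this fact throughout. In formulas written in the eigenframe, $(a,b,c,d)$ is a permutation of $(0,1,2,3)$, sums are explicit, and
\begin{equation}
D_{ab}=\la_a+\la_b\,,\qquad N_{ab}=\beta_1+\beta_2D_{ab}+\beta_3\la_a\la_b\,.
\end{equation}

\subsection{The helicity-1 term}

Terms containing both $h$ and $A$ vanish in the limit, so we may set $h=0$. Decompose $\p_b\phi^a=(e^{-\epsilon\omega}Y)^a{}_b$, where $Y=\sqrt{\eta^{-1}f}$ is symmetric and $\omega$ is the antisymmetric Lorentz \stu field. The antisymmetric part of this equation gives, at leading order,
\begin{equation}
F=X\omega+\omega X\,,\qquad\text{that is,}\qquad F_{ab}=D_{ab}\,\omega_{ab}\,.
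\label{sylv}
\end{equation}
The trace of $\omega$ times any power of $Y$ vanishes, so
\begin{equation}
U(\p\phi)=U(Y)+\frac{\epsilon^2}2\,\p_s^2U(e^{s\omega}X)\big|_{s=0}+O(\epsilon^3)\,.
\end{equation}
Now $e_n$ is the sum of the principal minors of order $n$. The minor of $e^{s\omega}X$ on the index set $I$ is
\[
\Big(1-\frac{s^2}2\sum_{a\in I,\,b\notin I}\omega_{ab}\omega^{ab}+O(s^3)\Big)\prod_{a\in I}\la_a\,.
\]
Summing $\beta_{|I|}\prod_{I}\la$ over the sets that contain exactly one of $a,b$ gives $D_{ab}N_{cd}$. The mass term is $-U(Y)/\epsilon^2$, and $U(\p\phi)$ is a null Lagrangian. Using (\ref{sylv}), we obtain
\begin{equation}
\L_1=-\frac12\sum_{a<b}K_{ab}F_{ab}F^{ab}\,,\qquad K_{ab}=\frac{N_{cd}}{D_{ab}}\,.
\label{L1diag}
\end{equation}
This is the helicity-1 Lagrangian of \cite{OT} in the eigenframe. At $\Pi=0$ it equals $-\frac18F_{\mu\nu}F^{\mu\nu}$.

\subsection{The helicity-2 and helicity-0 terms}

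The rest of the limit is the quadratic Einstein--Hilbert term $\L_{\rm EH}(h)$ together with
\begin{equation}
-\frac{\Lambda_3^3}2h^{\mu\nu}V_{\mu\nu}\,,\qquad V^\mu{}_\nu=\sum_n\frac{\beta_n}{n!}\,\delta^{\mu\mu_1\dots\mu_n}_{\nu\nu_1\dots\nu_n}X^{\nu_1}{}_{\mu_1}\cdots X^{\nu_n}{}_{\mu_n}\,.
\end{equation}
Let $\Lambda_3^3\rho$ be the linearized Riemann tensor of $h$, and let $\rho_{ab}=\rho^{ab}{}_{ab}$. The $h$ equation fixes the Ricci part of $\rho$, which is diagonal and obeys
\begin{equation}
\rho_{bc}+\rho_{bd}+\rho_{cd}=\sum_n\beta_ne_n(\la_b,\la_c,\la_d)\,.
\end{equation}
Varying $\pi$ at $F=0$ and integrating by parts twice gives
\begin{equation}
\frac{\delta S}{\delta\pi}=\Lambda_3^3\,\mathcal E\,,\qquad\mathcal E=\sum_{a<b}\rho_{ab}N_{cd}\,.
\end{equation}
A Weyl tensor has $\rho_{01}=\rho_{23}=w_1$, $\rho_{02}=\rho_{13}=w_2$ and $\rho_{03}=\rho_{12}=w_3$, with $\sum w_i=0$. It contributes to $\mathcal E$ the amount
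\begin{equation}
\beta_3\left[w_1(\la_0\la_1+\la_2\la_3)+w_2(\la_0\la_2+\la_1\la_3)+w_3(\la_0\la_3+\la_1\la_2)\right].
\label{weyl}
\end{equation}
Up to a Weyl tensor, the $h$ equation is solved by
\[
\rho_{ab}=\tfrac12(\Pi_a+\Pi_b)+(\beta_2+\beta_3)\Pi_a\Pi_b+\beta_3\,O(\Pi^3)\,,\qquad \Pi_a=\la_a-1\,.
\]
Hence
\begin{align}
\mathcal E&=\tfrac32\left[e_1(\Pi)+2(\beta_2+\beta_3)e_2(\Pi)\right]+\text{terms at least cubic in the fields}\,,\label{E2}\\
\mathcal E&=\tfrac32\left[e_1(\Pi)+2\beta_2e_2(\Pi)+2\beta_2^2e_3(\Pi)\right]\qquad\text{exactly, if }\beta_3=0\,.\label{E3}
\end{align}
In particular the kinetic term of $\pi$ is $-\frac34(\p\pi)^2$.

\section{Decoupling Limit Interactions in Closed Form}

\subsection{A third metric}

Define
\begin{equation}
q_{\mu\nu}=e_3\,g_{\mu\nu}+e_1f_{\mu\nu}\,.
\label{q}
\end{equation}
Expanding both sides in powers of $\la_a$ shows that the eigenvalues of $g^{-1}q$ factorize,
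\begin{equation}
q_a=e_3+e_1\la_a^2=D_{ab}D_{ac}D_{ad}\,.
\label{qa}
\end{equation}
Thus $\det(g^{-1}q)=\Delta^2$, where
\[
\Delta=\prod_{a<b}D_{ab}=e_1e_2e_3-e_3^2-e_1^2e_4\,.
\]
The segment from $1$ to any principal $X$ stays on the principal branch, where no $D_{ab}$ vanishes. It follows that $\Delta>0$ and that $q$ is Lorentzian on the whole branch.

For any Lorentzian metric $\gamma$, write
\begin{equation}
\M[\gamma]=-\frac14\sqrt{-\gamma}\,\gamma^{\mu\alpha}\gamma^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}\,.
\end{equation}
If $g^{-1}\gamma$ is diagonal with eigenvalues $\gamma_a$, this has the form (\ref{L1diag}) with coefficients $\sqrt{\gamma_c\gamma_d/(\gamma_a\gamma_b)}$. By (\ref{qa}), the coefficients for our three metrics are
\begin{equation}
K^g_{ab}=1\,,\qquad K^f_{ab}=\frac{\la_c\la_d}{\la_a\la_b}\,,\qquad K^q_{ab}=\frac{D_{cd}}{D_{ab}}\,.
\label{three}
\end{equation}

The last of these has a geometric meaning. Let $E^a$ be a vierbein for $g$ and let $\tE^a=X^a{}_bE^b$. For any antisymmetric $\omega$,
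\begin{equation}
\tfrac12\ep_{abcd}\,\omega^{ab}E^c\wedge\tE^d=*_q\big(\omega_{ab}E^a\wedge\tE^b\big)\,.
\label{hodge}
\end{equation}
Indeed, in the eigenframe the bracket has components $D_{ab}\omega_{ab}$, while the left side is the $g$-dual of the two-form with components $D_{cd}\omega_{ab}$. Up to a conformal factor, $q$ is therefore the Urbantke metric \cite{Urbantke} of the self-dual part of $E^{[a}\wedge\tE^{b]}$.

\subsection{Full decoupling limit action}

We have $e_1=D_{ab}+D_{cd}$ and $e_3=\la_a\la_bD_{cd}+\la_c\la_dD_{ab}$. These give
\begin{equation}
\frac1{D_{ab}}=\frac{K^g_{ab}+K^q_{ab}}{e_1}\,,\qquad\frac{\la_c\la_d}{D_{ab}}=\frac{e_4}{e_3}\left(K^f_{ab}+K^q_{ab}\right).
\label{key}
\end{equation}
The first identity solves (\ref{sylv}), and so sums the series of \cite{OT}:
\begin{equation}
\omega=\frac1{e_1}\left[F+\Delta\,(e_3+e_1X^2)^{-1}F\,(e_3+e_1X^2)^{-1}\right].
\label{omega}
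\end{equation}
Inserting both identities into (\ref{L1diag}), we arrive at the complete decoupling limit $\L=\L_{\rm EH}(h)-\frac12\Lambda_3^3h^{\mu\nu}V_{\mu\nu}+\L_1$, with
\begin{equation}
\boxed{\;\L_1=\frac{\beta_1}{e_1}\Big(\M[g]+\M[q]\Big)+\beta_2\,\M[q]+\frac{\beta_3e_4}{e_3}\Big(\M[f]+\M[q]\Big)\;}
\label{main}
\end{equation}
Here $g=\eta$, $f=\eta X^2$ and $X=1+\Pi$. Since $\sqrt{-f}=e_4$ and $\sqrt{-q}=\Delta$, every term is rational in $X$. Equations (\ref{omega}) and (\ref{main}) therefore hold for every principal $X$, diagonalizable or not. No field equation has been used.

\subsection{Energy and signal speeds}

Suppose that $\beta_1,\beta_2,\beta_3\geq0$. On the principal branch, $g$ and $f$ have a common timelike vector $t$ and a common spacelike hyperplane $\ker n$ \cite{HK}. Choose the sign of $n$ so that $n\cdot t>0$. As $q$ is a positive combination of $g$ and $f$, the same $t$ is timelike and the same hyperplane is spacelike for $q$.

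Write $\L_1=-\frac14\mathcal H^{\mu\nu}F_{\mu\nu}$ and $T^\mu{}_\nu=\mathcal H^{\mu\rho}F_{\nu\rho}+\delta^\mu_\nu\L_1$. By (\ref{main}), the energy density $-n_\mu T^\mu{}_\nu t^\nu$ is a nonnegative, nontrivial combination of three Maxwell energy densities. It is therefore positive definite.

For a high-frequency wave $F=k\wedge a$, the equation $k_\mu\mathcal H^{\mu\nu}=0$ gives $T^\mu{}_\nu=v^\mu k_\nu$, with ray vector $v^\mu=\mathcal H^{\mu\rho}a_\rho$. Positivity forces $n\cdot v\ne0$ for every admissible $n$. Thus, on any prescribed principal $X$, helicity-1 waves have positive energy and their rays stay in the convex hull of the light cones of $g$ and $f$.

The sign condition is sharp. If one of $\beta_1,\beta_2,\beta_3$ is negative, then $N_{23}<0$ for some positive $\la_2,\la_3$, and the electric field $F_{01}$ has negative energy.

\section{Birefringence and Duality}

For the quadratic model, (\ref{main}) reduces to $\L_1=\frac12\M[q]$. In this section we derive the consequences and show that no other model shares them.

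The main tool is the product of complementary coefficients. Using $e_2=\la_a\la_b+\la_c\la_d+D_{ab}D_{cd}$ and the expressions for $e_1,e_3$ above, one finds
\begin{align}
K_{ab}K_{cd}&=\beta_2^2-\beta_1\beta_3+\frac{Q}{D_{ab}D_{cd}}\,,\label{KK}\\
Q&=\beta_1^2+\beta_1\beta_2e_1+\beta_1\beta_3e_2+\beta_2\beta_3e_3+\beta_3^2e_4\,.
\end{align}
The constancy of $K_{ab}K_{cd}$ is the closure condition of premetric electrodynamics \cite{OH}.

\subsection{Birefringence}

About a solution with $F=0$, the vector decouples from $\delta h$ and $\delta\pi$. Take $X$ diagonal and a wave travelling along axis 1. The polarizations $A_2$ and $A_3$ have squared speeds $c_2^2=K_{12}/K_{02}$ and $c_3^2=K_{13}/K_{03}$. For isotropic $X$ and $\beta_3=0$ these agree with the speed tabulated in \cite{dRKTW}. In general, (\ref{KK}) gives
\begin{equation}
c_2^2-c_3^2=\frac{(\la_0-\la_1)(\la_3-\la_2)\,Q}{D_{12}D_{13}N_{12}N_{13}}\,.
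\label{biref}
\end{equation}
The quadratic model has a single cone, that of $q$. For any other model we now exhibit exact vacuum solutions, with arbitrarily small $\Pi$, on which (\ref{biref}) is nonzero. Take $\Pi$ constant and $h$ quadratic in the coordinates, so that $\rho$ can be any constant algebraic curvature tensor.

If $\beta_3\neq0$, let the eigenvalues be distinct. The three brackets in (\ref{weyl}) are then distinct, so the Weyl tensor can be chosen to make $\mathcal E=0$. Every such $\Pi$ is on shell, and $Q$ is a nonzero polynomial.

If $\beta_3=0$ and $\beta_1\ne0$, let $\hat\Pi$ be diagonal and traceless with distinct entries. By (\ref{E3}) and the implicit function theorem, there are solutions $\Pi=s\hat\Pi+O(s^2)$ with $e_1(\Pi)=\beta_2s^2\,{\rm tr}\,\hat\Pi^2+O(s^3)$. On them
\[
Q=\beta_1\left[\beta_1+4\beta_2+\beta_2^2s^2\,{\rm tr}\,\hat\Pi^2+O(s^3)\right],
\]
which is nonzero for small $s\neq0$.

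\subsection{Duality and helicity conservation}

For any $\beta_n$, let $H=2*(KF)$, where $(KF)_{ab}=K_{ab}F_{ab}$ and $*$ is the flat Hodge dual. The vector equations are $\d F=\d H=0$. Consider the rotation
\begin{equation}
F\to F\cos\theta+H\sin\theta\,,\qquad h\text{ and }\pi\text{ fixed}\,.
\label{rot}
\end{equation}
In the quadratic model $H=*_qF$, and $*_q^2=-1$, so the rotation preserves the vector equations. The $h$ equation does not contain $F$. In the $\pi$ equation, $F$ enters only through $\delta\M[q]/\delta q_{\mu\nu}$. This is the Maxwell stress tensor on $q$, which is invariant under (\ref{rot}). Hence the rotation maps solutions of the complete nonlinear decoupling limit to solutions, with the backreaction of the vector included.

Whenever (\ref{rot}) maps solutions to solutions, it implies a selection rule. The argument is the one familiar from Born--Infeld theory \cite{RS}. For generic momenta, $n-1$ plane waves generate a multilinear perturbative solution that is unique up to gauge. The $n$-point tree amplitude is its residue at the pole where the total momentum goes on shell. The difference $H-*F$ is at least quadratic in the fields, so it has no such pole.

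The rotation therefore acts on the input waves and on the residue as free duality. It multiplies an incoming vector of helicity $\pm1$ by $e^{\pm i\theta}$. By uniqueness, an amplitude with $n_\pm$ incoming vectors of helicity $\pm1$ obeys $\mathcal A=e^{i\theta(n_+-n_-)}\mathcal A$. Thus
\begin{equation}
\mathcal A=0\qquad\text{unless}\qquad n_+=n_-\,,
\label{hel}
\end{equation}
for any number of other legs.

\subsection{Uniqueness}

To see that (\ref{hel}) fails in every other model, it is enough to compute $\mathcal A(1^+,2^+,3^\pi,4^\pi)$. The four-point amplitudes of dRGT are known (see for instance \cite{CR,BIRR}), but (\ref{KK}) gives this one in a few lines. It describes a vector scattering off an $F=0$ solution generated by two scalar waves.

Write $K_{ab}=\sigma_{ab}\kappa_{ab}$, with $\sigma_{ab}=\sqrt{K_{ab}K_{cd}}$ and $\kappa_{ab}=\sqrt{K_{ab}/K_{cd}}$. The factor $\kappa_{ab}$ is the Maxwell coefficient of the metric with eigenvalues
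\[
\gamma_a=\left(\frac{K_{bc}K_{bd}K_{cd}}{K_{ab}K_{ac}K_{ad}}\right)^{1/4}.
\]
This is symmetric in $\la_b,\la_c,\la_d$, so it defines a covariant power series in $\Pi$. A Maxwell field on a given metric is duality invariant, so $\kappa$ alone cannot produce the amplitude.

Put $\nu=\beta_3-\beta_1$ and $Q_0=Q|_{X=1}=2(\beta_1+\beta_3)-\nu^2$. Expanding (\ref{KK}),
\begin{equation}
\sigma_{ab}=\frac12+\frac\nu8e_1(\Pi)+\frac{4\beta_3-Q_0}{16}e_2(\Pi)+\frac{Q_0}{16}(\Pi_a\Pi_b+\Pi_c\Pi_d)+O\big(e_1(\Pi)^2,\Pi^3\big)\,.
\end{equation}
On the scalar solution, (\ref{E2}) gives $e_1(\Pi)=-(1+\nu)e_2(\Pi)$ at second order. So $\sigma_{ab}-\frac12$ starts at second order and can be treated in the Born approximation. For self-dual fields $F_{ab}F^{ab}=F_{cd}F^{cd}$, and the resulting vertex is
\begin{equation}
\frac{\nu^2}{64}\,e_2(\Pi)F_{\mu\nu}F^{\mu\nu}-\frac{Q_0}{32}\,\Pi^{\mu\alpha}\Pi^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}\,.
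\end{equation}

For equal helicities, choose polarizations transverse to $p_1$ and $p_2$. Then $F_1\cdot F_2=-s\,\epsilon_1\cdot\epsilon_2$ and $(p_3F_1p_4)(p_3F_2p_4)=-\frac18tu\,F_1\cdot F_2$, where $s,t,u$ are the Mandelstam variables. Canonical normalization of the four legs supplies a factor $4/3$. Up to a phase,
\begin{equation}
\mathcal A(1^+,2^+,3^\pi,4^\pi)=\frac{s}{96\Lambda_3^6}\left(\nu^2s^2-2Q_0\,tu\right).
\end{equation}
This vanishes identically only if $\nu=Q_0=0$, which means $\beta_1=\beta_3=0$.

We have now shown that the following four properties are equivalent:
\begin{enumerate}
\item[1.)] $\beta_1=\beta_3=0$.
\item[2.)] There is no birefringence on any vacuum solution with $F=0$ and sufficiently small $\Pi$.
\item[3.)] The rotation (\ref{rot}) is a symmetry of the complete decoupling limit equations.
\item[4.)] All tree amplitudes of the decoupling limit obey (\ref{hel}).
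\end{enumerate}
Subsection 4.1 gives $1\Leftrightarrow2$, subsection 4.2 gives $1\Rightarrow3\Rightarrow4$, and the amplitude above gives $4\Rightarrow1$.

\subsection{Relation to the special Galileon}

In the quadratic model, the usual shift $h_{\mu\nu}=\hat h_{\mu\nu}-\pi\eta_{\mu\nu}+\p_\mu\pi\p_\nu\pi/(2\Lambda_3^3)$ \cite{dRG} removes the scalar--tensor mixing. Integrating (\ref{E3}), the entire decoupling limit becomes
\begin{equation}
\L=\L_{\rm EH}(\hat h)+\Lambda_3^3\,\pi\left[\tfrac34e_1(\Pi)+\tfrac12e_2(\Pi)+\tfrac3{16}e_3(\Pi)\right]+\tfrac12\M[q]\,.
\label{quad}
\end{equation}
At $F=0$ the scalar equation reads
\begin{equation}
\mathcal E=\tfrac34(e_3-e_1)=-\tfrac34\,{\rm Im}\det(1+iX)=0\,.
\label{slag}
\end{equation}
This is precisely the condition that the two coefficients in (\ref{q}) be equal. On shell, $q$ is therefore conformal to $\gamma=g+f$.

The scalar fluctuations see the same metric. On a solution, $\det(1+iX)=1-e_2+e_4=-\Delta/e_1^2$ is real and negative, and its square is $\det(1+X^2)$. Thus it equals $-\sqrt{-\gamma}$. Differentiating the determinant gives
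\begin{equation}
\delta(e_3-e_1)=\sqrt{-\gamma}\,\gamma^{\mu\nu}\delta X_{\mu\nu}\,.
\label{lin}
\end{equation}
The coefficient of $\delta X$ is divergence free, since $\p e_n/\p X_{\mu\nu}$ is so for any Hessian $X$. The quadratic action about any principal vacuum solution with $F=0$ is then
\begin{equation}
\L^{(2)}=\L_{\rm EH}(\delta\hat h)-\tfrac38\sqrt{-\gamma}\,\gamma^{\mu\nu}\p_\mu\delta\pi\,\p_\nu\delta\pi+\tfrac12\M[\gamma]\,.
\end{equation}
The helicity-0 and helicity-1 modes are minimally coupled fields on one Lorentzian metric, with healthy kinetic terms. Consistently with this, the elastic scalar--scalar and scalar--vector coefficients in eqs.~(17) and (18) of \cite{BIRR} coincide for this model, which is $(c_3,d_5)=(\frac14,-\frac1{32})$ in their notation.

Set $z=x+i(x+\p\pi/\Lambda_3^3)$. This embeds spacetime as a Lagrangian submanifold of $\mathbb C^{1,3}$, with induced metric $\gamma$. Equation (\ref{slag}) is the special Lagrangian condition ${\rm Im}\,\d^4z=0$ \cite{HL}; the corresponding geometry of the special Galileon was described in \cite{Novotny}. Both this condition and Maxwell's equations on $\gamma$ are invariant under $SU(1,3)$. The hidden symmetry of the scalar thus extends to the linearized helicity-1 field.

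The map $z\to\frac12(1-i)z$ is a Galileon duality, which leaves tree amplitudes unchanged \cite{duality}. It turns (\ref{slag}) into the standard special Galileon equation $e_1(\Pi')=e_3(\Pi')$, and $\gamma$ into a multiple of $\eta+\Pi'^2$. Tree amplitudes with two vectors depend only on the propagation of the vector on $F=0$ solutions. Hence, for any number of scalars, they equal those of the special Galileon--vector theory of \cite{BHJJR}. We do not claim this for four or more vectors, where the difference between $q$ and $\gamma$ can contribute.

\section{Beyond the Decoupling Limit}

We now keep $m$ and $\mpl$ finite and consider an arbitrary smooth vacuum solution of the quadratic model on the principal branch. No symmetry is assumed, and the background \stu fields are arbitrary. Wedge products are implicit in this section.

\subsection{Constraints}

We first recall the covariant constraints \cite{DMZ,DSWZ}. Let $E^a$ and $\tE^a=X^a{}_bE^b$ be vierbeins for $g$ and $f$, so that $E^a\tE_a=0$. Let $D$ and $\tilde D=D+C$ be their torsion-free covariant derivatives. Then $D\tE^a=-C^a{}_b\tE^b$, and flatness of $f$ gives $DC=-R-CC$. The field equation is
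\begin{equation}
\mathcal G_d=\ep_{abcd}\Big[R^{ab}-\frac{m^2}2\big(\tE^a\tE^b-E^aE^b\big)\Big]E^c=0\,.
\end{equation}
Its covariant derivative is
\begin{equation}
D\mathcal G_d=m^2\ep_{abcd}C^a{}_e\tE^e\tE^bE^c=-\frac{m^2}2\tE_d\,\Psi\,,\qquad\Psi=\ep_{abcd}C^{ab}E^c\tE^d\,.
\end{equation}
The second equality is checked in the eigenframe, where only $e=d$ contributes. Hence $\Psi=0$. The curvature cancels in $\mathcal C=-\d\Psi-\mathcal G_d\tE^d$, which leaves the scalar constraint
\begin{equation}
\mathcal C=\ep_{abcd}\Big[\Big(C^a{}_eC^{eb}+\frac{m^2}2\big(\tE^a\tE^b-E^aE^b\big)\Big)E^c\tE^d+C^{ab}E^cC^d{}_e\tE^e\Big]=0\,.
\end{equation}

\subsection{Linearization}

A general perturbation that keeps $f$ flat can be written as
\begin{equation}
\delta E^a=\tfrac12h^a{}_bE^b\,,\qquad\delta\tE^a=\tilde Dv^a+\omega^a{}_b\tE^b\,,\qquad v_aE^a=A+\d\chi\,.
\end{equation}
Here $h$ is symmetric, $v$ is the perturbation of the diffeomorphism \stu fields, and $\omega$ is that of the Lorentz \stu field. The spin connection of $\tE$ changes by $-\tilde D\omega$. Linearizing $E^a\tE_a=0$ gives
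\begin{equation}
\omega_{ab}E^a\tE^b=\d A-E^aC_{ab}v^b-\delta E^a\tE_a\,,
\label{omegafull}
\end{equation}
which is solved algebraically by (\ref{omega}). The term $\d\d\chi$ has dropped out, so $\omega$ contains at most first derivatives of $A$ and $\chi$, and none of $h$.

It follows that $\delta\mathcal G_d=\delta\Psi=\delta\mathcal C=0$ is a second-order system for $(h,A,\chi)$. It is equivalent to the linearized field equation, since its last two members follow from the first. Its gauge symmetries are diffeomorphisms and $(A,\chi)\to(A+\d\alpha,\chi-\alpha)$. As usual for a gauge system, a covector $k$ is characteristic when the principal symbol has a null vector other than the five gauge modes $h_{\mu\nu}=k_{(\mu}\xi_{\nu)}$ and $A\propto k$.

To find the symbol, replace each derivative by $k$ and keep the terms with two derivatives. Let $k^a$ denote the vierbein components of the one-form $k$. Then
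\begin{equation}
\delta\tE^a\to\chi\,k^a\,k\,,\qquad\delta C^{ab}\to-\omega^{ab}k\,,\qquad\omega_{ab}E^a\tE^b\to kA-\chi\,E^aC_{ab}k^b\,.
\label{subs}
\end{equation}
The field equation gives
\begin{equation}
\ep_{abcd}\left[\delta R^{ab}(k,h)-m^2\chi\,k^a\,k\,\tE^b\right]E^c=0\,.
\label{s1}
\end{equation}
In $\delta\Psi$, the Lorentz field appears in the combination on the left of (\ref{hodge}). This is how the third metric enters, and we find
\begin{equation}
k\wedge*_q\big(k\wedge A-\chi\,j\big)=0\,,\qquad j=E^aC_{ab}k^b-\tfrac12*_q\big(\ep_{abcd}C^{ab}E^ck^d\big)\,.
\label{s2}
\end{equation}
In $\delta\mathcal C$, we use the Lorentz invariance of $\Psi$ to eliminate the commutator $[\omega,C]$. The result is
\begin{align}
0={}&k\wedge\ep_{abcd}\Big[C^{ab}\omega^c{}_eE^e\tE^d-\omega^{ab}E^cC^d{}_e\tE^e\Big]\nonumber\\
&+\chi\,\ep_{abcd}\Big[\Big(C^a{}_eC^{eb}+\frac{m^2}2\big(3\tE^a\tE^b-E^aE^b\big)\Big)E^ck^d+C^{ab}E^cC^d{}_ek^e\Big]\wedge k\,,
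\label{s3}
\end{align}
with $\omega$ given by (\ref{subs}) and (\ref{omega}). The metric perturbation does not appear in (\ref{s2}) or (\ref{s3}).

\subsection{Characteristics}

Write $g(k)=g^{\mu\nu}k_\mu k_\nu$ and $q(k)=q^{\mu\nu}k_\mu k_\nu$, and let a dot denote contraction with the inverse of $q$. Equations (\ref{s2}) and (\ref{s3}) take the form
\begin{equation}
q(k)A-(k\cdot A)\,k=\chi\,u\,,\qquad u'\cdot A=Z\chi\,.
\label{block}
\end{equation}
Here $u_\nu=q^{\mu\rho}k_\rho\,j_{\mu\nu}$, while $u'$ and $-Z$ are the coefficients of $A$ and $\chi$ in (\ref{s3}). All three are quadratic in $k$. We have $k\cdot u=0$ because $j$ is antisymmetric, and $k\cdot u'=0$ because (\ref{s3}) depends on $A$ only through $k\wedge A$. There are three cases.

\begin{enumerate}
\item[1.)] Suppose $g(k)=0$. The two transverse traceless polarizations of $h$, with $A=\chi=0$, solve all the equations. This is the result of \cite{dRKTW}.

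\item[2.)] Suppose $q(k)=0$, and set $h=\chi=0$. The first equation of (\ref{block}) requires $k\cdot A=0$, which leaves two polarizations modulo gauge. The second imposes at most one linear condition on them. At least one physical polarization survives.

\item[3.)] Suppose $g(k)\,q(k)\ne0$. Then $A=\chi u/q(k)$ modulo gauge, and the second equation becomes $[q(k)Z-u\cdot u']\chi=0$. The source in (\ref{s1}) is a symmetric tensor transverse to $k$, so that equation determines $h$ uniquely modulo gauge. A physical null vector exists exactly when the bracket vanishes.
\end{enumerate}

The characteristic variety is therefore exactly
\begin{equation}
\boxed{\;g(k)\;q(k)\;\big[\,q(k)\,Z(k)-u(k)\cdot u'(k)\,\big]=0\;}
\label{char}
\end{equation}
On every background, one helicity-1 polarization travels on the null cone of $e_3g+e_1f$, with no correction from $m$, the curvature or the connection difference $C$. The other helicity-1 polarization mixes with the helicity-0 mode through $C$, and the two are governed by the quartic.

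At a point where $C=0$, we have $u=u'=0$ and the constraint $\mathcal C=0$ reduces to $e_1=e_3$. By (\ref{lin}), $Z$ is then a nonzero multiple of $m^2q(k)$. All three modes share the cone of $g+f$ there. In particular the quartic does not vanish identically near Minkowski space.

\section{Conclusions}

We have reduced the helicity-1 sector of the dRGT decoupling limit to the three Maxwell terms (\ref{main}), valid for all mass parameters on the whole principal branch. The same helicity-1 Lagrangian appears in the decoupling limit of bigravity \cite{FT}, so the closed form applies there as well.

The closed form singles out the quadratic model. It is the only one whose decoupling limit has no birefringence, is duality invariant, or conserves vector helicity at tree level. It also lies on the line $c_3=\frac14$ selected by the absence of asymptotic superluminality \cite{BHJR} and by maximal supersymmetry of the cubic vertex \cite{EJP}. For this model we have also determined all the characteristics of the full theory in vacuum.

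Our results are classical and four-dimensional, and the duality is established only in the decoupling limit. It remains to determine on which backgrounds the quartic in (\ref{char}) is hyperbolic, and whether the duality is inherited from a supersymmetric completion.

\end{document}
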